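\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BQop}{\mathbf{Q}^{\mathrm{op}}}
\newcommand{\ab}{\mathbf{Ab}}
\newcommand{\kh}{\overline{KH}}
\newcommand{\hlim}[1]{\varprojlim\nolimits^{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\holim}{holim}

\title{Khovanov homology as a higher limit, one crossing at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Everitt and Turner that the higher limits of the Khovanov presheaf are the unnormalised Khovanov homology groups. The proof is an induction on the number of crossings, and uses no topology and no explicit resolution.
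\end{abstract}

\maketitle

\section*{Motivation and introduction}

Khovanov homology is defined by writing down one particular complex, whereas a derived functor is determined by its behaviour on exact sequences and injective objects. Everitt and Turner \cite{ET14} reconciled the two descriptions. They add one vertex to the cube of resolutions of a link diagram, obtaining a poset $\BQ$ and a presheaf $F_{KH}$ on it, and prove the following.

\begin{mainresult}
For every link diagram $D$ and every $i\geq 0$,
\[
\kh^i(D)\;\cong\;\varprojlim\nolimits^i_{\BQop}F_{KH}.
\]
\end{mainresult}

Their proof realises $\BQ$ as the cell poset of a regular CW ball, oriented so that the incidence numbers are Khovanov's signs. The chain complexes of the closed cells form a projective resolution of the constant presheaf. After balancing Ext, the complex coming from this resolution is identified with Khovanov's. In \cite{ET15} they obtain the theorem from a spectral sequence for cellular posets, and Cianci and Ottina \cite{CO} prove a homological counterpart by filtering the poset.

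The shortest earlier route that we know also begins with the CW ball. It then applies the comparison of cellular and derived functor cohomology for cellular sheaves, which goes back to Shepard \cite{Shepard}; see Curry \cite{Curry} and Ayzenberg, Gebhart, Magai and Solomadin \cite[Appendix C]{AGMS}. There one shows that the cellular complex of an injective has no higher cohomology, by reducing to elementary injectives supported on closed cells and using the cohomology of a ball.

We too prove a vanishing statement for injectives, but we do not need to know what they look like. Directly from the definition, an injective presheaf has surjective edge maps, and the kernel of the edge maps belonging to one crossing is injective on the cube with that crossing deleted. Any cocycle of positive degree can therefore be moved into the smaller cube, and after all the crossings are gone it is zero. This replaces the cell structure, the matching of signs with incidence numbers, the construction of special projectives or injectives, and the homology of balls.

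Two of the ingredients are familiar. Deducing the theorem from the vanishing statement is Grothendieck's dimension shifting argument \cite[Chapter II]{Tohoku}. The induction is dual to the one used for the admissible cubes of Mochizuki and Sannai \cite[Section 5]{MS}, \cite[Section 3]{Mochizuki}, whose edge maps are monomorphisms and whose cokernels are again admissible. What we add is the observation that injectivity on $\BQ$ is itself a hypothesis on which such an induction runs. Both arguments are given in full.

The first section contains the proof, which assumes only the formal properties of right derived functors. The second records the homotopy theoretic consequence drawn in \cite{ET14}.

\section{The cube complex and higher limits}

\subsection{A cube with two empty sets}
\label{sub:cube}

Let $A$ be a finite set and let $\BB_A$ be the poset of its subsets under reverse inclusion. Form $\BQ=\BQ_A$ by adjoining a second copy $\varnothing'$ of the empty set. By convention $\varnothing'$ has size $0$, is contained in every non-empty subset, and is incomparable with $\varnothing$. (In \cite{ET14} the elements $\varnothing$ and $\varnothing'$ are called $\mathbf{1}$ and $\mathbf{1}'$.) We call the elements of $\BQ$ \emph{vertices}, and write $x\prec y$ for an \emph{edge}, meaning that $y\subset x$ and $|x|=|y|+1$. We abbreviate $\{a\}$ to $a$, and put $\varnothing'\cup a=a$ and $a\setminus a=\varnothing$.

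A \emph{presheaf} is a functor $F\colon\BQop\to\ab$. It consists of abelian groups $F(x)$ and compatible restriction maps $F(y)\to F(x)$ for $y\subseteq x$, which we write as $u\mapsto u|_x$. Its inverse limit $\varprojlim F$ is the group of families $(u_x)_{x\in\BQ}$, with $u_x\in F(x)$, such that $u_y|_x=u_x$ whenever $y\subseteq x$.

Choose any signs $[x,y]=\pm1$ on the edges of $\BB_A$ whose product around each square is $-1$, and put $[a,\varnothing']=-[a,\varnothing]$. A square through $\varnothing'$ differs from the corresponding square through $\varnothing$ in exactly two signs, so its product is also $-1$. Hence every presheaf $F$ has a cochain complex
\[
K^k(F)=\bigoplus_{|x|=k}F(x),
\qquad
(dz)_x=\sum_{y\,:\,x\prec y}[x,y]\,z_y|_x .
\]
We denote its cohomology by $H^*(F)$.

Now let $A$ be the set of crossings of a link diagram $D$. Let $V=\Z[t]/(t^2)$, with comultiplication $1\mapsto 1\otimes t+t\otimes1$ and $t\mapsto t\otimes t$. Giving the crossings in $x\subseteq A$ their $1$-resolution and the others their $0$-resolution produces a set of circles, and $F_{KH}(x)$ is the tensor product of one copy of $V$ for each circle. Along an edge two circles merge or one splits, and the restriction map multiplies or comultiplies the corresponding factors. This is Khovanov's commutative cube \cite{Khovanov}, and setting $F_{KH}(\varnothing')=0$ makes it a presheaf on $\BQ$. The extra vertex contributes nothing to $K^*(F_{KH})$, which is thus the Khovanov complex. So, by definition, the unnormalised Khovanov homology is
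\begin{equation}\label{eq:kh}
\kh^i(D)=H^i(F_{KH}).
\end{equation}

From here on the presheaves are arbitrary, and in particular need not vanish at $\varnothing'$.

\begin{lemma}\label{lem:zero}
There is a natural isomorphism $H^0(F)\cong\varprojlim F$.
\end{lemma}

\begin{proof}
A $0$-cocycle is a pair $(u,u')\in F(\varnothing)\oplus F(\varnothing')$ with $u|_a=u'|_a$ for all $a\in A$. Equivalently, $u|_x=u'|_x$ for all non-empty $x$. This is exactly the condition for the pair to extend to a compatible family, and the extension is unique.
\end{proof}

\subsection{Injective presheaves and the deletion of a crossing}
\label{sub:injective}

Let $I$ be a presheaf on $\BQ_A$ and let $a\in A$. The groups
\[
J(y)=\{u\in I(y)\;:\;u|_{y\cup a}=0\},
\qquad y\in\BQ_{A\setminus a},
\]
are preserved by restriction, so they form a presheaf $J$ on $\BQ_{A\setminus a}$. Give $\BQ_{A\setminus a}$ the signs inherited from $\BQ_A$. Since the edge maps that add $a$ vanish on $J$, the complex $K^*(J)$ is a subcomplex of $K^*(I)$.

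\begin{lemma}\label{lem:injective}
If $I$ is injective, then
\begin{enumerate}
\item[(i)] every restriction map $I(y)\to I(x)$ is onto;
\item[(ii)] $J$ is an injective presheaf on $\BQ_{A\setminus a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Z_x$ be the presheaf that is constant $\Z$ on the vertices containing $x$ and is zero elsewhere. An element $u\in I(x)$ defines a morphism $\Z_x\to I$, sending $1$ to $u|_s$ at each vertex $s\supseteq x$. As $\Z_x\subseteq\Z_y$, it extends to a morphism $\Z_y\to I$. The image of $1\in\Z_y(y)$ then restricts to $u$.

(ii) For a presheaf $F$ on $\BQ_{A\setminus a}$, let $F_0$ be its extension by zero to $\BQ_A$. A morphism $F_0\to I$ is a compatible family of maps $F(y)\to I(y)$, for $y\in\BQ_{A\setminus a}$, whose composites to $I(y\cup a)$ vanish. That is, $\Hom(F_0,I)=\Hom(F,J)$. The left side is exact in $F$, so $J$ is injective.
\end{proof}

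\begin{proposition}\label{prop:vanish}
If $I$ is injective, then $H^k(I)=0$ for all $k>0$.
\end{proposition}

\begin{proof}
We use induction on $|A|$. If $A$ is empty, there are no cochains of positive degree. Otherwise fix $a\in A$, and let $z\in K^k(I)$ be a cocycle.

For each $x\ni a$ of size $k$, use Lemma \ref{lem:injective}(i) to choose $w_{x\setminus a}\in I(x\setminus a)$ restricting to $[x,x\setminus a]\,z_x$. Let all other components of $w\in K^{k-1}(I)$ be zero. Then $(dw)_x=z_x$ for these $x$. After replacing $z$ by $z-dw$, we may thus assume that $z$ vanishes at every vertex containing $a$.

For $y\not\ni a$ of size $k$, the cocycle condition at $y\cup a$ now has only one term, and reads $z_y|_{y\cup a}=0$. So $z$ lies in the subcomplex $K^*(J)$. By Lemma \ref{lem:injective}(ii) and induction it is a coboundary there, and hence in $K^*(I)$.
\end{proof}

\subsection{Comparison with the higher limits}
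\label{sub:compare}

We use the following standard facts \cite[Chapter 2]{Weibel}. Presheaves form an abelian category with enough injectives, in which exactness is tested vertex by vertex. The right derived functors $\hlim{i}$ of $\varprojlim$ satisfy $\hlim{0}=\varprojlim$, vanish on injectives for $i>0$, and take short exact sequences naturally to long exact sequences.

The functors $H^i$ have the same three properties. The first is Lemma \ref{lem:zero}, the second is Proposition \ref{prop:vanish}, and the third holds because each $K^k$ is an exact functor.

\begin{proposition}\label{prop:compare}
For every presheaf $F$ on $\BQ$ and every $i\geq0$ there is an isomorphism $H^i(F)\cong\hlim{i}F$, natural in $F$.
\end{proposition}

\begin{proof}
The case $i=0$ is Lemma \ref{lem:zero}. Choose an exact sequence $0\to F\to I\to G\to0$ with $I$ injective. Whether $T^*$ stands for $H^*$ or for $\hlim{*}$, the long exact sequence gives
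\[
T^1(F)\cong\coker\bigl(\varprojlim I\to\varprojlim G\bigr),
\qquad
T^{i+1}(F)\cong T^i(G)\quad(i\geq1).
\]
The first formula proves the case $i=1$ for all presheaves, and the second is the inductive step. By injectivity, any morphism of presheaves extends to a morphism of the chosen short exact sequences. Both formulas commute with it, which gives naturality by the same induction.
\end{proof}

Taking $F=F_{KH}$ and using (\ref{eq:kh}) completes the proof of the theorem.

\begin{theorem}[Everitt--Turner]\label{thm:main}
For every link diagram $D$ and every $i\geq 0$,
\[
\kh^i(D)\;\cong\;\varprojlim\nolimits^i_{\BQop}F_{KH}.
\]
\end{theorem}

\begin{remark}
The vertex $\varnothing'$ is needed only for Lemma \ref{lem:zero}. Over $\BB_A$ the limit would be all of $F(\varnothing)$, instead of the kernel of the first differential. The sign rule is needed only to ensure that $d^2=0$.
\end{remark}

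\section{The homotopy theoretic consequence}

The passage from higher limits to spaces is unchanged from \cite{ET14}. Let $K(-,n)$ be the Eilenberg--Mac\,Lane functor from abelian groups to pointed simplicial sets. For a small category $\mathbf{C}$ and a functor $F\colon\mathbf{C}\to\ab$, Bousfield and Kan \cite[XI, 7.2]{BK} show that $\pi_i\holim_{\mathbf{C}}K(F,n)$ is isomorphic to $\hlim{n-i}F$ for $0\leq i\leq n$ and is zero for $i>n$. Together with Theorem \ref{thm:main}, this recovers the second result announced in \cite{ET14}.

\begin{corollary}
The space $\mathbf{Y}_nD=\holim_{\BQop}K(F_{KH},n)$ has homotopy groups
\[
\pi_i(\mathbf{Y}_nD)\cong
\begin{cases}
\kh^{n-i}(D), & 0\leq i\leq n,\\
0, & i>n.
\end{cases}
\]
\end{corollary}

\end{document}
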